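\documentclass{amsart}
\usepackage{amssymb,amsmath}

\swapnumbers
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Problem}

\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\DeclareMathOperator{\cat}{cat}
\DeclareMathOperator{\cd}{cd}
\newcommand{\Z}{\mathbb Z}
\newcommand{\RP}{\mathbb RP}
\newcommand{\D}{\mathcal D}
\newcommand{\eps}{\varepsilon}
\newcommand{\vv}{\mathfrak v}
\newcommand{\bb}{\mathfrak b}
\newcommand{\wt}{\widetilde}
\newcommand{\fl}[1]{\left\lfloor #1\right\rfloor}
\newcommand{\ce}[1]{\left\lceil #1\right\rceil}

\begin{document}

\title[Complexes with a given fundamental group]
{On the largest topological complexity of complexes with a given fundamental group}
\author{Claude}
\date{Autonomous unpublished manuscript}

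\subjclass[2020]{Primary 55M30; Secondary 55P42, 55S35}

\begin{abstract}
For every countable group $\pi$ and every $n\ge2$ we determine, with an error of at most one, the largest topological complexity of an $n$-dimensional complex $X$ with fundamental group $\pi$. We prove that
$$TC(X)\le n+\eps_n(\pi)\le TC(Y_n)+1,$$
where $\eps_n(\pi)$ is a new invariant and $Y_n$ is the $n$-skeleton of $B\pi\times(S^2)^n$. The inequality $TC(X)\le TC(Y_n)$ holds for all finite groups and for all $X$ with trivial first $k$-invariant.
\end{abstract}

\maketitle

\section{Introduction}

A {\em motion planner} on a set $U\subset X\times X$ is a continuous map from $U$ to the path space $PX$ that takes $(x,y)$ to a path from $x$ to $y$. Farber's {\em topological complexity} $TC(X)$ \cite{F} is the least $k$ for which $X\times X$ is a union of $k+1$ open sets with motion planners. Thus we use the reduced numbering. This number depends only on the homotopy type of $X$, and for a group $\pi$ one writes $TC(\pi)=TC(B\pi)$. All groups and CW complexes in this paper are countable.

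For a complex $X$ with fundamental group $\pi$, Dranishnikov \cite{Dr1} improved an estimate of Costa and Farber \cite{CF} to
\begin{equation}\label{dr}
TC(X)\le TC(\pi)+\dim X.
\end{equation}
Farber, Grant, Lupton and Oprea \cite{FGLO2} refined this as follows. Call an open subset of $X\times X$ a {\em $\D$-set} if the covering that corresponds to the diagonal subgroup of $\pi\times\pi$ has a section over it. Let $TC^{\D}(X)$ be the least $k$ such that $k+1$ such sets cover $X\times X$. Then $TC^\D(X)\le TC(\pi)$, and
\begin{equation}\label{fglo}
TC(X)\le TC^{\D}(X)+\fl{\frac{2\dim X}{r}}
\end{equation}
whenever the universal cover of $X$ is $(r-1)$-connected. For the Lusternik-Schnirelmann category there is the stronger estimate \cite{Dr2}
\begin{equation}\label{cat}
\cat X\le\frac{\cd(\pi)+\dim X}{2}.
\end{equation}
The inequalities \eqref{dr} and \eqref{fglo} are partial answers to the following question.

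\begin{question}
Given $\pi$ and $n\ge 2$, what is the largest topological complexity of a complex of dimension $\le n$ with fundamental group $\pi$?
\end{question}

In this paper we answer it for all $\pi$ and $n$ with an error of at most one. The answer depends on how fast a sequence of $\D$-sets can exhaust the skeleta. For a finite dimensional complex $K$ let $\eps(K)$ be the least $c\ge0$ for which there are $\D$-sets $U_0,U_1,\dots$ such that
$$(K\times K)^{(2i)}\subset U_0\cup\dots\cup U_{c+i}\quad\text{for all } i\ge0.$$
We call it the {\em excess} of $K$. Let $\eps_n(\pi)$ be the excess of the $n$-skeleton of $B\pi$. It is finite for every group, including those with $TC(\pi)=\infty$. We prove (Corollary~\ref{upper}) that for $\dim X\le n$
\begin{equation}\label{main}
TC(X)\le \dim X+\eps(X)\le n+\eps_n(\pi).
\end{equation}
Our main result (Theorem~\ref{sharp}) says that this is optimal up to one {\em for each group in each dimension}. Namely, the $n$-skeleton $Y_n(\pi)$ of $B\pi\times(S^2)^n$ satisfies
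$$TC(Y_n(\pi))\ge n+\eps_n(\pi)-1.$$
Hence one explicit complex controls all the others:
\begin{equation}\label{universal}
TC(X)\le TC(Y_n(\pi))+1.
\end{equation}
These results hold with $B\pi$ replaced by any connected complex $B$. So they apply to twisted products over $B$ with a simply connected fiber and any structure group.

In Theorem~\ref{exact} we remove the summand $1$ from \eqref{universal} in three cases. The first is when the first $k$-invariant of $X$ vanishes, which is automatic for $\cd(\pi)\le2$. The second is when $\pi$ is finite. The third is when $\pi$ is a duality group with a classifying space of dimension $d=\cd(\pi)$, and $n\le d$ or $n-d$ is even. For nontrivial $\pi$ the maximum in the last two cases is exactly $n+\eps_n(\pi)$. We do not know whether the summand $1$ in \eqref{universal} is ever needed.

We always have $\eps(X)\le TC^\D(X)/2$. Thus \eqref{main} implies the analog of \eqref{cat},
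\begin{equation}\label{half}
TC(X)\le\dim X+\tfrac12TC^\D(X)\le \dim X+\tfrac12TC(\pi).
\end{equation}
However, \eqref{main} can be much stronger than \eqref{half}. In Section 5 we give $n$-dimensional complexes for which \eqref{main} computes $TC$ up to an error of $6$, while the error in \eqref{half} grows linearly in $n$.

The proof of the upper bound uses the factorization of the path fibration from \cite{FGLO2} and the idea of \cite{Dr2} that a cellular approximation makes the fundamental group and the higher homotopy share the available dimension. Invariants defined skeleton by skeleton were studied in \cite{NSS}, \cite{ADDD} and \cite{KM}. In the definition of the excess, by contrast, a single cover has to serve all skeleta. The lower bound is a filtered form of Ganea's formula for products with spheres in the stable range. For that formula see \cite{Ru}, \cite{St}, and for the stable obstruction to sections see \cite{KW}.

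\section{Preliminaries}

A subset of $Z$ is {\em deformable into} $A\subset Z$ if its inclusion is homotopic to a map with image in $A$. We recall that CW complexes are paracompact and hereditarily normal. Each of them is homotopy equivalent to a simplicial complex of the same dimension (\cite{Ha}, Theorem 2C.5), and both the equivalence and its inverse can be taken cellular.

Let $K$ be a connected complex with fundamental group $\pi$ and universal cover $\wt K$. Put $\Gamma=\pi\times\pi$. For $A\subset K\times K$ we denote its preimage in $\wt K\times\wt K$ by $\wt A$. The group $\Gamma$ acts on $\pi$ by $(g,h)x=gxh^{-1}$. Sections of the covering
$$q:\wt K\times_\pi\wt K\to K\times K$$
over $U$ correspond to $\Gamma$-maps $\wt U\to\pi$. Open subsets and disjoint unions of $\D$-sets are $\D$-sets.

Let $J=\pi*\pi*\cdots$ be the infinite join. This is the simplicial $\Gamma$-complex with vertex set $\pi\times\{0,1,\dots\}$ whose simplices are the finite sets of vertices with distinct second coordinates. It is contractible, so its skeleton $J^{(k)}$ is $(k-1)$-connected. Each of the two factors of $\Gamma$ acts on $J$ freely. The next statement is a filtered version of a standard one, cf.\ \cite{FGLO1}.

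\begin{prop}\label{join}
Let $A_0\subset A_1\subset\cdots$ be closed subsets of $K\times K$ with $A_j=K\times K$ for large $j$. The following are equivalent:
\begin{enumerate}
\item there are $\D$-sets $U_j$ with $A_j\subset U_0\cup\dots\cup U_j$ for all $j$;
\item there is a $\Gamma$-map $f:\wt K\times\wt K\to J$ with $f(\wt A_j)\subset J^{(j)}$ for all $j$.
\end{enumerate}
\end{prop}
\begin{proof}
Assume (1) and put $A_{-1}=\emptyset$. The sets $U_j\setminus A_{j-1}$ still form a cover. Take a partition of unity $\{\phi_j\}$ subordinate to it and $\Gamma$-maps $s_j:\wt U_j\to\pi$. Then $f=\sum\phi_j\cdot(s_j,j)$ is as required.

Assume (2). Let $T_j\subset J$ be the union of the open stars, in the barycentric subdivision, of the barycenters of the $j$-simplices. These stars are disjoint. Sending each of them to the first vertex of its simplex defines a $\Gamma$-map $T_j\to\pi$. Since $J^{(j)}\subset T_0\cup\dots\cup T_j$, we can take $\wt U_j=f^{-1}(T_j)$.
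\end{proof}

The following is the usual argument for the product inequality \cite{CLOT}. Given finitely many sequences $\{U^\nu_i\}_{i\ge0}$, $\nu=1,\dots,s$, of open subsets of a complex $Z$, we call $U^1_{i_1}\cap\dots\cap U^s_{i_s}$ a {\em block of weight} $i_1+\dots+i_s$.

\begin{prop}\label{mix}
There are open sets $W_0,W_1,\dots$ such that $W_k$ is a disjoint union of open subsets of blocks of weight $k$, and $W_0\cup\dots\cup W_k$ contains all blocks of weight $\le k$.
\end{prop}
\begin{proof}
Let $\mu_\nu(z)$ be the least $i$ with $z\in U^\nu_i$. For $\mathbf i=(i_1,\dots,i_s)$ let $S_{\mathbf i}$ be the set of points with $\mu_\nu(z)=i_\nu$ for all $\nu$. It lies in the block indexed by $\mathbf i$. On the closure of $S_{\mathbf i}$ we have $\mu_\nu\ge i_\nu$ for all $\nu$. Hence that closure misses every other $S_{\mathbf i'}$ of the same weight. By hereditary normality the finitely many sets $S_{\mathbf i}$ of weight $k$ have disjoint open neighborhoods inside their blocks. Let $W_k$ be the union of these neighborhoods.
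\end{proof}

\begin{prop}\label{layers}
Let $Z$ be a finite dimensional complex.
\begin{enumerate}
\item For every $r\ge1$ there are open sets $V_0,V_1,\dots$, each deformable into $Z^{(r-1)}$, such that $Z^{(m)}\subset V_0\cup\dots\cup V_{\fl{m/r}}$ for all $m$.
\item There are a map $\rho:Z\to Z$ homotopic to the identity and continuous functions $\tau_j:Z\to[0,1]$ such that $\tau_j=1$ on $Z^{(j)}$, and $\rho(z)\in Z^{(j)}$ whenever $\tau_j(z)>0$.
\end{enumerate}
\end{prop}
\begin{proof}
Both statements transfer along cellular homotopy equivalences, so let $Z$ be simplicial. In the barycentric subdivision write $z=\sum w_i(z)b_i$, where $b_i$ is the barycenter of an $i$-simplex. Then $z\in Z^{(j)}$ if and only if $w_i(z)=0$ for all $i>j$.

Let $V_i$ be the set where $w_{ri}+\dots+w_{ri+r-1}>0$. It deformation retracts onto a subcomplex of the subdivision of dimension $\le r-1$. This proves (1).

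For (2) take $0<\delta<1/(\dim Z+1)$. Define $\rho$ by replacing each $w_i$ with $\max(w_i-\delta,0)$ and normalizing. Put $\tau_j=\max(0,1-\delta^{-1}\sum_{i>j}w_i)$.
\end{proof}

Let $I\subset\Z[\pi]$ be the augmentation ideal. The {\em canonical class} $\vv\in H^1(K\times K;I)$ of \cite{CF} is the image of $1$ under the connecting homomorphism of the sequence of $\Gamma$-modules $0\to I\to\Z[\pi]\to\Z\to0$. It vanishes on every $\D$-set. Its restriction to $K\times pt$ is the Berstein-\v Svarc class $\bb$. We use the theorem that $\bb^j\ne0$ in $H^j(\pi;I^{\otimes j})$ for all $j\le\cd(\pi)$ \cite{DR}. We also use that the restriction to the $j$-skeleton is injective on $H^j$ for any coefficients.

\section{The excess of topological complexity}

\begin{definition}
The {\em excess} $\eps(K)$ of a connected finite dimensional complex $K$ is the least $c\ge 0$ for which there are $\D$-sets $U_0,U_1,\dots$ with
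$$(K\times K)^{(m)}\subset U_0\cup\dots\cup U_{c+\ce{m/2}}\quad\text{for all }m.$$
For any connected complex $B$ and $n\ge2$ we put $\eps_n(B)=\eps(B^{(n)})$ and $\eps(B)=\sup_n\eps_n(B)$. For $B=B\pi$ we write $\eps_n(\pi)$ and $\eps(\pi)$.
\end{definition}

By Proposition~\ref{join}, $\eps(K)\le c$ if and only if there is a $\Gamma$-map $\wt K\times\wt K\to J$ that takes the $m$-skeleton into $J^{(c+\ce{m/2})}$ for all $m$.

\begin{prop}\label{basic}
Let $K$ and $K'$ be connected finite dimensional complexes.
\begin{enumerate}
\item If a map $K\to K'$ induces an isomorphism of fundamental groups, then $\eps(K)\le\eps(K')$.
\item If $t=TC^\D(K)$, then there are $\D$-sets $U_j$ such that $U_0,\dots,U_{\min(m,t)}$ cover the $m$-skeleton of $K\times K$ for all $m$. In particular, $\eps(K)\le\fl{t/2}$.
\item If $\vv^h\ne0$, then $\eps(K)\ge\fl{h/2}$.
\end{enumerate}
\end{prop}
\begin{proof}
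(1) Make the map cellular and take the preimages of the $\D$-sets.

(2) By Proposition~\ref{join} there is a $\Gamma$-map $\wt K\times\wt K\to J^{(t)}$. The action on the domain is free, so the map can be made cellular. Apply Proposition~\ref{join} again, and note that $\min(m,t)\le\fl{t/2}+\ce{m/2}$.

(3) The class $\vv^h$ is nonzero on the $h$-skeleton. Hence $h$ sets on which $\vv$ vanishes cannot cover that skeleton, and $\eps(K)+\ce{h/2}\ge h$.
\end{proof}

By (1) the excess is a homotopy invariant, and $\eps_n(\pi)$ does not depend on the choice of $B\pi$.

The path fibration of $X$ factors as $q\circ e$, where $e:PX\to\wt X\times_\pi\wt X$ takes a path to the orbit of the endpoints of its lift. The map $e$ is a fibration with fiber $\Omega\wt X$.

\begin{prop}\label{planner}
Suppose that $A\subset X\times X$ and $e$ has a section over $q^{-1}(A)$. Then every $\D$-set $U$ that is deformable into $A$ has a motion planner.
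\end{prop}
\begin{proof}
Let $s$ be a section of $q$ over $U$. The deformation of $U$ lifts to a homotopy from $s$ to a map into $q^{-1}(A)$. The latter map lifts through $e$. Since $e$ is a fibration, so does $s$.
\end{proof}

\begin{thm}\label{profile}
Let $X$ be a connected complex of dimension $\le n$ whose universal cover is $(r-1)$-connected, $r\ge2$. Suppose that $U_0,U_1,\dots$ are $\D$-sets such that $U_0,\dots,U_{\lambda(m)}$ cover the $m$-skeleton of $X\times X$ for all $m$. Then
$$TC(X)\le\max_{0\le m\le2n}\left(\lambda(m)+\fl{\frac{2n-m}{r}}\right).$$
\end{thm}
\begin{proof}
Denote the right-hand side by $N$ and put $Z=X\times X$. Let $V_i\subset Z$ be the sets from Proposition~\ref{layers}(1). Let $(\delta_1,\delta_2):Z\to Z\times Z$ be a cellular approximation of the diagonal. Both $\delta_1$ and $\delta_2$ are homotopic to the identity. Hence each $\delta_1^{-1}(U_j)$ is a $\D$-set, and each $\delta_2^{-1}(V_i)$ is deformable into $Z^{(r-1)}$. The fiber of $e$ is $(r-2)$-connected, so $e$ has a section over $q^{-1}(Z^{(r-1)})$. By Proposition~\ref{planner} every block $\delta_1^{-1}(U_j)\cap\delta_2^{-1}(V_i)$ has a motion planner.

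For $z\in Z$ there is $m$ with $\delta_1(z)\in Z^{(m)}$ and $\delta_2(z)\in Z^{(2n-m)}$. Thus $z$ lies in a block with $j\le\lambda(m)$ and $i\le\fl{(2n-m)/r}$. Its weight is at most $N$. Proposition~\ref{mix} completes the proof.
\end{proof}

With $\lambda(m)=\min(m,t)$ and $t=TC^\D(X)$ the theorem gives $TC(X)\le t+\fl{(2n-t)/r}$, which implies \eqref{fglo}. With $r=2$ and $\lambda(m)=\eps(X)+\ce{m/2}$ we obtain the following.

\begin{cor}\label{upper}
For every connected finite dimensional complex $X$,
$$TC(X)\le\dim X+\eps(X).$$
If $\dim X\le n$, $n\ge2$, and a map $X\to B$ induces an isomorphism of fundamental groups, then $\eps(X)\le\eps_n(B)$, and so $TC(X)\le n+\eps_n(B)$.
\end{cor}

The second statement applies to the classifying map $X\to B\pi$ and to the projection of any twisted product with a simply connected fiber.

\section{Sharpness of the bound}

Fix $n\ge2$ and a connected complex $B$ with fundamental group $\pi$. Give $S^2$ the cell structure with two cells and vertex $*$. Put
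$$Y=Y_n(B)=\big(B\times(S^2)^n\big)^{(n)},\qquad K=B^{(n)},\qquad s=\fl{n/2}.$$
The projection $Y\to K$ induces an isomorphism of fundamental groups.

Let $S=(S^2)^{2s}$, with coordinates $x_1,\dots,x_{2s}$. For $0\le i,j\le s$ let $S_{i,j}\subset S$ be the product of the spheres with numbers $1,\dots,i$ and $s+1,\dots,s+j$, the other coordinates being $*$. Consider the subcomplex
$$W=\bigcup_{0\le i,j\le s}K^{(n-2i)}\times K^{(n-2j)}\times S_{i,j}\ \subset\ K\times K\times S.$$
We embed $W$ in $Y\times Y$ by sending $(k,k',x)$ to the pair of points
$$(k,x_1,\dots,x_s,*,\dots,*),\qquad (k',\underbrace{*,\dots,*}_{s},x_{s+1},\dots,x_{2s},*,\dots,*).$$
For each $l\le 2s$ the $l$-th sphere coordinate of one of these points is $x_l$, and that of the other is $*$. Projecting motion planners to $K$ and to the spheres, we obtain:

\smallskip
\noindent$(\dagger)$ {\em If $TC(Y)\le N$, then $W$ has an open cover $O_0,\dots,O_N$ such that on each of its sets all the maps $x_l$ are null-homotopic and the pull-back of $q$ from $K\times K$ has a section.}
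\smallskip

\begin{prop}\label{cup}
If $0\le a,b\le n$ and $\vv^h\ne0$ on $K^{(a)}\times K^{(b)}$, then
$$TC(Y)\ge h+\fl{\frac{n-a}2}+\fl{\frac{n-b}2}.$$
In particular, $TC(Y)\ge2s$, and $TC(Y)\ge n$ if $\pi\ne1$.
\end{prop}
\begin{proof}
Let $i=\fl{(n-a)/2}$ and $j=\fl{(n-b)/2}$. On $K^{(a)}\times K^{(b)}\times S_{i,j}\subset W$ the product of $\vv^h$ and the $i+j$ spherical classes is nonzero. By $(\dagger)$ each of its $h+i+j$ factors vanishes on each set of the cover. This proves the inequality. For the last statement take $(h,a,b)=(0,0,0)$ and, for odd $n$, $(1,1,0)$.
\end{proof}

The next proposition is the main step. It turns motion planners on $Y$ into a filtered cover of $K\times K$.

\begin{prop}\label{descent}
Let $N\ge n$ and $TC(Y)\le N$. Let $\lambda(a,b)$, $0\le a,b\le n$, be an integer valued function, nondecreasing in each variable, such that
$$\lambda(a,b)\ge N-\fl{\frac{n-a}2}-\fl{\frac{n-b}2}\qquad\text{and}\qquad2\lambda(a,b)>a+b.$$
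Then there is a $\Gamma$-map $f:\wt K\times\wt K\to J$ with $f(\wt K^{(a)}\times\wt K^{(b)})\subset J^{(\lambda(a,b))}$ for all $a,b$.
\end{prop}
\begin{proof}
We first construct such a map stably, and then desuspend it.

{\em Step 1.} Take the cover from $(\dagger)$ and a partition of unity $\{\phi_l\}$ with closed supports $F_l\subset O_l$. Let $\wt W$ be the preimage of $W$ in $\wt K\times\wt K\times S$. As in Proposition~\ref{join}, we get a $\Gamma$-map $g:\wt W\to J$ whose barycentric coordinates are $\phi_0,\dots,\phi_N$.

Let $\infty\in S^2$ be the antipode of $*$. For $1\le l\le 2s$ the set $O_l$ is defined, since $2s\le N$, and on it the map $x_l$ is homotopic to the constant $\infty$. Cut this homotopy off by a function that equals $1$ on $F_l$ and has support in $O_l$. Then extend it from $W$ by the homotopy extension property. We obtain a homotopy $G_l$ of the map $x_l:K\times K\times S\to S^2$ whose final map takes $F_l$ to $\infty$.

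{\em Step 2.} Let $\xi:S^2\to S^2$ collapse the closed hemisphere centered at $*$ to $*$, and let $\omega:S^2\to S^2$ collapse the opposite closed hemisphere to $\infty$. We choose both maps homotopic to the identity. Note that $\omega(y)\ne\infty$ implies $\xi(y)=*$. Take $\rho$ and $\tau_j$ from Proposition~\ref{layers}(2) for $K$. For $z=(k,k')\in K\times K$ and $x\in S$ put
$$\psi(z,x)=(\rho(k),\rho(k'),\xi(x_1),\dots,\xi(x_{2s})).$$
Since $\rho$ is homotopic to the identity, $\psi$ lifts to a $\Gamma$-map $\wt\psi$ of $\wt K\times\wt K\times S$. Let $H_l$ be a homotopy from $\omega(x_l)$ to $\xi(x_l)$ followed by the homotopy $G_l\circ\psi$. Thus
$$H_l(z,x,0)=\omega(x_l),\qquad H_l(z,x,1)=\infty\ \text{ if }\psi(z,x)\in F_l.$$
For $1\le l\le s$ put $t_l(z)=\tau_{n-2l}(k)$ and $t_{s+l}(z)=\tau_{n-2l}(k')$. Using $\infty$ as the base point, define
$$\Phi(z,x)=\bigwedge_{l=1}^{2s}H_l(z,x,t_l(z))\ \in\ (S^2)^{\wedge 2s}=S^{4s}.$$
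We claim that $\Phi(z,x)\ne\infty$ implies the following:
\begin{enumerate}
\item[(i)] $\psi(z,x)\in W$;
\item[(ii)] if $z\in K^{(a)}\times K^{(b)}$ and $\tilde z$ is a lift of $z$, then $g\wt\psi(\tilde z,x)\in J^{(\lambda(a,b))}$.
\end{enumerate}
Indeed, let $i,j\le s$ be the largest indices with $t_i(z)>0$ and $t_{s+j}(z)>0$, or zero if there are none. Then $\rho(k)\in K^{(n-2i)}$ and $\rho(k')\in K^{(n-2j)}$. If $t_l(z)=0$, then $\omega(x_l)\ne\infty$ and hence $\xi(x_l)=*$. So the $S$-coordinate of $\psi(z,x)$ lies in $S_{i,j}$. This proves (i).

In (ii) we have $t_l(z)=1$ for $1\le l\le\fl{(n-a)/2}$ and for $s<l\le s+\fl{(n-b)/2}$. For these $l$ we have $H_l(z,x,1)\ne\infty$, so $\psi(z,x)\notin F_l$. Therefore at most $\lambda(a,b)+1$ of the functions $\phi_0,\dots,\phi_N$ are nonzero at $\psi(z,x)$. This proves (ii).

{\em Step 3.} Define a $\Gamma$-map
$$\Psi:\wt K\times\wt K\times S\to S^{4s}\wedge J_+,\qquad\Psi(\tilde z,x)=\Phi(z,x)\wedge g\wt\psi(\tilde z,x),$$
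where the value is the base point if $\Phi(z,x)=\infty$. It is continuous, because $W$ is closed and so (i) holds on the closure of the set $\{\Phi\ne\infty\}$.

The manifold $S$ embeds in some $\mathbb R^{4s+u}$ with trivial normal bundle. Compose the Pontryagin-Thom collapse $S^{4s+u}\to S^u\wedge S_+$ with the $u$-fold suspension of $\Psi(\tilde z,-)$. This gives a $\Gamma$-map
$$\sigma_0:\wt K\times\wt K\to Q(J_+),\qquad Q=\Omega^\infty\Sigma^\infty.$$
By (ii) it takes $\wt K^{(a)}\times\wt K^{(b)}$ into $Q(J^{(\lambda(a,b))}_+)$.

The composition of $\sigma_0$ with the augmentation $Q(J_+)\to Q(S^0)$ is determined by $\Phi$ alone. Shrinking all $t_l$ to zero deforms $\Phi$ to the map $\bigwedge\omega(x_l)$, which does not depend on $z$ and has degree $\pm1$ on $S$. We choose the framing so that the resulting point of $Q(S^0)$ has degree $1$. Thus the composition is $\Gamma$-invariantly homotopic to the constant map to the identity $1\in Q(S^0)$.

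For a space $A$ let $R(A)$ be the homotopy fiber of $Q(A_+)\to Q(S^0)$ over $1$. We have obtained a $\Gamma$-map
$$\sigma:\wt K\times\wt K\to R(J),\qquad \sigma(\wt K^{(a)}\times\wt K^{(b)})\subset R(J^{(\lambda(a,b))}).$$

{\em Step 4.} There is a natural inclusion $\iota:A\to R(A)$. A base point in a complex $A$ gives a weak equivalence $Q(A_+)\to Q(A)\times Q(S^0)$. Hence it gives a weak equivalence $R(A)\to Q(A)$, which turns $\iota$ into the stabilization map. By the Freudenthal theorem, $\iota:J^{(\ell)}\to R(J^{(\ell)})$ is $(2\ell-1)$-connected for $\ell\ge1$.

We construct $f$ together with a $\Gamma$-homotopy from $\iota f$ to $\sigma$ by induction on the skeleta. On a product of an $a$-cell and a $b$-cell we require that they take values in $J^{(\ell)}$ and $R(J^{(\ell)})$, where $\ell=\lambda(a,b)$. Since $\lambda$ is monotone, this already holds on the boundary of the cell. Since $a+b\le2\ell-1$, both the map and the homotopy extend over the cell. We do this for one cell in each orbit of the free $\Gamma$-action and extend equivariantly.
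\end{proof}

\begin{thm}\label{sharp}
For every connected complex $B$ and every $n\ge2$,
$$n+\eps_n(B)-1\le TC(Y_n(B))\le n+\eps_n(B).$$
Consequently, if $\dim X\le n$ and a map $X\to B$ induces an isomorphism of fundamental groups, then $TC(X)\le TC(Y_n(B))+1$.
\end{thm}
\begin{proof}
In view of Corollary~\ref{upper} only the first inequality needs a proof. Let $N=TC(Y)$. If $\pi=1$, then $\eps_n(B)=0$ and $N\ge2s\ge n-1$. Otherwise $N\ge n$ by Proposition~\ref{cup}. We have
\begin{equation}\label{parity}
N-\fl{\frac{n-a}2}-\fl{\frac{n-b}2}=N-n+\ce{\frac{a+b}2}+\chi(a,b),
\end{equation}
where $\chi(a,b)=1$ if both $n-a$ and $n-b$ are odd, and $\chi(a,b)=0$ otherwise. Hence Proposition~\ref{descent} applies to $\lambda(a,b)=N-n+1+\ce{(a+b)/2}$. It gives $\eps_n(B)\le N-n+1$.
\end{proof}

For the rest of this section $B=B\pi$ and $Y=Y_n(\pi)=Y_n(B\pi)$. To get exact results we first treat the case that lies outside the stable range.

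\begin{prop}\label{small}
If $\pi\ne1$ and $TC(Y)=n$, then either $\pi\cong\Z$, or $\pi$ is free and $n$ is even.
\end{prop}
\begin{proof}
If $n$ is even, then Proposition~\ref{cup} with $(h,a,b)=(2,2,0)$ gives $\bb^2=0$. So $\cd(\pi)=1$, and $\pi$ is free by the Stallings-Swan theorem.

Let $n$ be odd. The triple $(3,3,0)$ gives $\cd(\pi)\le2$, so $\pi$ is torsion free. The triple $(2,1,1)$ shows that $\vv^2=0$ on $K^{(1)}\times K^{(1)}$. Let $F=\pi_1(K^{(1)})$ and let $C\subset\pi$ be an infinite cyclic subgroup. Then $\vv^2=0$ in $H^2(F\times C;I\otimes I)$. The connecting homomorphism of
$$0\to I\otimes I\to\Z[\pi]\otimes I\to I\to0$$
is, up to sign, multiplication by $\vv$. So $\vv$ comes from a class $y\in H^1(F\times C;\Z[\pi]\otimes I)$. We have $\vv|_C\ne0$, because $\Z[\pi]$ has no nonzero $C$-invariant elements. Thus $y|_C$ is a nonzero $F$-invariant element of
$$H^1(C;\Z[\pi]\otimes I)=\bigoplus_{xC\in\pi/C}(\Z[xC]\otimes I)_C.$$
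The group $F$ permutes the summands transitively, so there are finitely many of them. Hence $\pi$ is torsion free and virtually cyclic, that is, $\pi\cong\Z$.
\end{proof}

We recall that a duality group of dimension $d$ satisfies $H^j(\pi;\Z[\pi]\otimes A)=0$ for all $j\ne d$ and all abelian groups $A$ (\cite{Br}, VIII.10). Fundamental groups of closed aspherical $d$-manifolds are examples.

\begin{thm}\label{exact}
Let $X$ be a connected complex of dimension $\le n$, $n\ge2$, with fundamental group $\pi$. Then
$$TC(X)\le TC(Y_n(\pi))$$
in each of the following cases:
\begin{enumerate}
\item the first $k$-invariant of $X$, which lies in $H^3(\pi;\pi_2(X))$, vanishes;
\item $\pi$ is finite;
\item $\pi$ is a duality group of dimension $d$, $\dim B\pi=d$, and either $n\le d$ or $n-d$ is even.
\end{enumerate}
In cases {\rm(2)} and {\rm(3)}, if $\pi\ne1$, then $TC(Y_n(\pi))=n+\eps_n(\pi)$.
\end{thm}
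\begin{proof}
Let $N=TC(Y)$. If $\pi=1$, then $TC(X)\le2\cat X\le2s\le N$. Let $\pi\ne1$, and suppose first that $N=n$. We apply Proposition~\ref{small}. If $\pi\cong\Z$, then $\eps_n(\pi)=0$ by Proposition~\ref{basic}(2), and all claims follow. If $\pi$ is free and $n$ is even, then (2) and (3) do not hold, and $TC(X)\le2\cat X\le n$ by \eqref{cat}.

So we may assume that $c=N-n\ge1$. Let $\lambda(a,b)$ be the function \eqref{parity}. It satisfies $2\lambda(a,b)\ge a+b+2$. Let $f$ be the map given for it by Proposition~\ref{descent}.

{\em Case} (1). We show first that $e$ has a section over $q^{-1}(X^{(1)}\times X^{(1)})$. Let $E$ be the universal cover of $B\pi$ and let $u:\wt X\to E$ be a cellular $\pi$-map. The vanishing of the $k$-invariant means that there is a $\pi$-map $w:E^{(3)}\to\wt X$. Let $p_1,p_2:\wt X^{(1)}\times\wt X^{(1)}\to\wt X$ be the projections, with the diagonal action on the domain. The domain is a free $\pi$-complex of dimension $\le2$ and $E^{(3)}$ is $2$-connected. So $up_1$ and $up_2$ are $\pi$-homotopic in $E^{(3)}$. Since $\wt X$ is simply connected, the restriction of $wu$ to $\wt X^{(1)}$ is $\pi$-homotopic to the inclusion. Therefore
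$$p_1\simeq wup_1\simeq wup_2\simeq p_2$$
equivariantly, and this homotopy defines the required section.

Pull $f$ back along a cellular classifying map $X\to K$. By Proposition~\ref{join} there are $\D$-sets $U_j\subset X\times X$ such that $U_0,\dots,U_{\lambda(a,b)}$ cover $X^{(a)}\times X^{(b)}$. Let $V_i\subset X$ be given by Proposition~\ref{layers}(1) with $r=2$. Let $(\delta_1,\delta_2)$ be a cellular approximation of the diagonal of $X$. Each block
$$(\delta_1\times\delta_1)^{-1}(U_j)\cap\big(\delta_2^{-1}(V_i)\times X\big)\cap\big(X\times\delta_2^{-1}(V_{i'})\big)$$
is a $\D$-set deformable into $X^{(1)}\times X^{(1)}$. By Proposition~\ref{planner} it has a motion planner.

For $(x,y)\in X\times X$ there are $a,b$ such that $(\delta_1(x),\delta_2(x))\in X^{(a)}\times X^{(n-a)}$ and $(\delta_1(y),\delta_2(y))\in X^{(b)}\times X^{(n-b)}$. So $(x,y)$ lies in a block of weight at most
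$$\lambda(a,b)+\fl{\frac{n-a}2}+\fl{\frac{n-b}2}=N.$$
By Proposition~\ref{mix}, $TC(X)\le N$.

{\em Cases} (2) {\em and} (3). By Corollary~\ref{upper} it suffices to prove that $\eps_n(\pi)\le c$. Thus we have to remove the term $\chi$ from \eqref{parity}. It occurs only on cells of even dimension, and we treat the even dimensions $m$ in increasing order.

Put $Z=K\times K$ and $\ell=c+m/2$. The map $f$ takes $\wt Z^{(m-1)}$ into $J^{(\ell)}$ and $\wt Z^{(m+1)}$ into $J^{(\ell+1)}$. It suffices to deform $f|_{\wt Z^{(m)}}$ equivariantly in $J^{(\ell+1)}$, rel $\wt Z^{(m-2)}$, to a map into $J^{(\ell)}$. Indeed, $\lambda(a,b)\ge\ell+1$ for $a+b>m$, so such a deformation extends over the higher cells within the skeleta $J^{(\lambda(a,b))}$.

If $m\le\ell$, the deformation exists by cellular approximation. Let $m>\ell$, that is, $m>2c$. Then $\ell\ge3$. The obstruction to the deformation is the class of the cocycle
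$$z\in C^m(Z;M),\qquad M=\pi_m(J^{(\ell+1)},J^{(\ell)}),$$
whose value on a cell is the class of $f$ on that cell. Since $m\le2\ell-2$, homotopy excision (\cite{Ha}, Proposition 4.28) gives
$$M\cong\pi_m(J^{(\ell+1)}/J^{(\ell)})\cong\bigoplus\pi_m(S^{\ell+1}),$$
where the sum is over the $(\ell+1)$-simplices of $J$. The second factor of $\Gamma$ permutes these simplices freely. So over that factor $M\cong\Z[\pi]\otimes A$ for some abelian group $A$.

The complex $C^*(Z;M)$ is the total complex of a double complex $C^{*,*}$ with differentials $d'$ and $d''$. The row $(C^{i,*},d'')$ is a product of copies of $C^*(K;\Z[\pi]\otimes A)$, one for each $i$-cell of $K$. The component $z^{a,b}$ of $z$ vanishes unless $\chi(a,b)=1$. Hence the components adjacent to a nonzero one are zero, and $d'z^{a,b}=d''z^{a,b}=0$.

Suppose that $y\in C^{i,j}$ satisfies $d'y=d''y=0$, and that $H^j(K;\Z[\pi]\otimes A)=0$. Then $y=d''y'$ for some $y'$. So $y$ is cohomologous to $\pm d'y'\in C^{i+1,j-1}$, which is again annihilated by both differentials. Repeating this, we see that $z^{a,b}$ is a coboundary provided that
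\begin{equation}\label{vanish}
H^j(K;\Z[\pi]\otimes A)=0\quad\text{for}\quad\max(0,m-n)\le j\le b.
\end{equation}
Here we use that $C^{i,j}=0$ for $i>n$ and for $j<0$.

We verify \eqref{vanish} when $\chi(a,b)=1$ and $K$ has $b$-cells. Since $n-b$ is odd, $b<n$. So the group in \eqref{vanish} equals $H^j(\pi;\Z[\pi]\otimes A)$. In case (3) we have $b<d$, and the group vanishes. In case (2) the module is coinduced, so the group vanishes for $j>0$. Also in that case Proposition~\ref{cup} with $(h,a,b)=(n,n,0)$ gives $c\ge\fl{n/2}$. The even number $m>2c$ then exceeds $n$, so $j=0$ does not occur. Thus $z$ is a coboundary, and the deformation exists.
\end{proof}

For $n\ge3$ the complex $Y_n(\pi)$ contains $B\pi^{(3)}$, so it has trivial first $k$-invariant itself. Thus in each of the three cases it realizes the maximum. Case (3) also shows that for the fundamental group of a closed aspherical triangulated manifold of dimension $\ge2$, the least constant $c$ in the inequality $TC(X)\le\dim X+c$ is exactly $\eps(\pi)$.

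\section{Examples}

\begin{example}
If $TC(\pi)=t<\infty$ and $\vv^t\ne0$, then $\eps(\pi)=\fl{t/2}$ by Proposition~\ref{basic}. For a nonabelian free group we get $\eps_n(\pi)=1$. By Proposition~\ref{cup} and \eqref{cat}, the largest topological complexity in dimension $n$ is then $n+1$ for odd $n$ and $n$ for even $n$. So both values allowed by Theorem~\ref{sharp} occur.
\end{example}

\begin{example}
For $\pi=\Z/2$ we may replace $J$ with $S^\infty$. Then Theorem~\ref{exact} says the following. The largest topological complexity in dimension $n$ equals $n+c$, where $c$ is the least integer such that the product map $\RP^n\times\RP^n\to\RP^\infty$ is homotopic to a map that takes the $2i$-skeleton into $\RP^{c+i}$ for all $i$.

Let $n=13$. It is known that $TC^\D(\RP^{13})=TC(\RP^{13})=22$ (\cite{FTY}, \cite{FGLO2}). So the product map is homotopic to a cellular map into $\RP^{22}$. The obstruction to compressing the $22$-skeleton into $\RP^{21}$ lies in
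$$H^{22}(\RP^{13}\times\RP^{13};\Z[\pi])=H^{22}(S^{13}\times_\pi S^{13};\Z).$$
By the Gysin sequence this group embeds in $H^9(\RP^{13};\Z)=0$. Hence $\eps_{13}(\Z/2)\le10$. Every $13$-dimensional complex with fundamental group $\Z/2$ therefore has $TC\le23$, whereas $13+\frac12TC^\D(\RP^{13})=24$.
\end{example}

The last result shows that the difference between \eqref{main} and \eqref{half} can be proportional to the dimension.

\begin{thm}
Let $p\ge5$ be a prime. Every connected finite dimensional complex $X$ with fundamental group $\Z/p$ and nonzero first $k$-invariant satisfies $\eps(X)\le6$, and hence
$$TC(X)\le\dim X+6.$$
For every odd $n\ge3$ there is an $n$-dimensional complex $X$ with fundamental group $\Z/p$ such that
$$\eps(X)\le6,\qquad n\le TC(X)\le n+6,\qquad TC^\D(X)\ge\frac{n+1}{p}-2.$$
\end{thm}
\begin{proof}
Let $\pi=\Z/p$ and $C=\Z[1/p]/\Z$. Let $\theta$ be a generator of $H^3(\pi;C)\cong\Z/p$. Its Bockstein generates $H^4(\pi;\Z)$. Let $B$ be a complex modeling the homotopy fiber of $\theta:B\pi\to K(C,3)$. Then $\pi_1(B)=\pi$ and $\wt B\simeq K(C,2)$. So the reduced integral homology of $B$ is $p$-primary torsion.

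We show that $\eps(B)\le6$. Let $L=S^3/\pi$ be the standard lens space. The map $L\to B\pi$ is equivalent to an oriented $S^3$-bundle. The obstructions to lifting $B^{(7)}\to B\pi$ to $L$ lie in $H^{j+1}(B;\pi_j(S^3))$, $3\le j\le6$. The first one is the Euler class, which vanishes on $B$ together with $\theta$. The others have coefficients in $\Z/2$, $\Z/2$ and $\Z/12$, so they lie in trivial groups. Thus the lift exists. Since $\dim L=3$, the skeleton $B^{(7)}$ is covered by four open sets over which the universal covering has sections.

Apply Proposition~\ref{layers}(1) with $r=8$ to $K=B^{(n)}$. Each $V_i$ is a union of four open sets $T_{4i},\dots,T_{4i+3}$ over which the universal covering has sections. The sets $T_j$ with $j\le a/2+3$ cover $K^{(a)}$. All products $T_i\times T_j$ are $\D$-sets, and those with $i+j\le m/2+6$ cover the $m$-skeleton of $K\times K$. Proposition~\ref{mix} gives $\eps(K)\le6$.

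Now let $X$ have $k$-invariant $\kappa\ne0$, and put $M=\pi_2(X)$. The group $H^3(\pi;M)$ is naturally the kernel of the norm map on the coinvariants $M_\pi$. So $\kappa$ is an element of order $p$ in $M_\pi$. Since $C$ is divisible, some homomorphism $M_\pi\to C$ takes $\kappa$ to $\theta$. The class $\kappa$ pulls back to zero on $X$, and therefore so does $\theta$. Thus the classifying map of $X$ lifts to $B$, and Corollary~\ref{upper} proves the first statement.

For the second statement take $X=Y_n(B)$ with $n=2m+1$. Corollary~\ref{upper} and Proposition~\ref{cup} give the bounds on $\eps(X)$ and $TC(X)$. The bound on $TC^\D(X)$ follows from a classical argument with the $K$-theory Euler class (see \cite{Cr} and the references there).

Let $\Lambda=S^{n}/(\Z/p^2)$ be the standard lens space and $\eta$ its standard line bundle. The projection $\Z/p^2\to\Z/p$ multiplies the generator of $H^2(-;\Z)$ by $p$. So it induces zero on $H^4(-;\Z)$, and hence on $H^3(-;C)$. Thus the corresponding map $\Lambda\to B\pi$ lifts to $B^{(n)}\subset X$.

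Let $k=TC^\D(X)$ and $j=\fl{k/2}$. Restricting a $\Gamma$-map to $\wt X\times pt$ gives a $\pi$-map $\wt X\to J^{(k)}$. Since $k\le2j+1$, there is also a $\pi$-map $J^{(k)}\to S^{2j+1}$. Therefore the bundle $(j+1)\eta^p$ over $\Lambda$ has a nowhere zero section. Its Euler class $(1-\eta^p)^{j+1}$ then vanishes in the ring (\cite{At}, \S2.7)
$$K^0(\Lambda)=\Z[\eta]/\big(\eta^{p^2}-1,\ (1-\eta)^{m+1}\big).$$
Substitute for $\eta$ a primitive $p^2$-th root of unity $\zeta$. We find that $(1-\zeta)^{m+1}$ divides $(1-\zeta^p)^{j+1}$ in $\Z[\zeta]$. In this ring $1-\zeta$ is prime and $1-\zeta^p$ is a unit multiple of $(1-\zeta)^p$. Hence $p(j+1)\ge m+1$, and $k\ge2j\ge(n+1)/p-2$.
\end{proof}

\end{document}
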